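\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\CC{\mathbb C}\def\FF{\mathbb F}
\def\GL{\mathrm{GL}}\def\bi{\mathbf i}\def\cN{\mathcal N}
\def\ini{\operatorname{in}}\def\ord{\operatorname{ord}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem 1}
\newtheorem*{thmB}{Theorem 2}
\newtheorem*{thmC}{Theorem 3}
\newtheorem*{propP}{Proposition~\ref{pointed}}
\newtheorem*{propH}{Proposition~\ref{hexagon}}
\newtheorem*{propK}{Proposition~\ref{key}}

\begin{document}
\title{The Representation Theory of the\\ Tropical Cube Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henriques and Speyer found inequalities that are propagated by the tropical cube recurrence, and asked whether they have a meaning in representation theory. We show that they do. The integer solutions count multiplicities in the tensor product of a representation of $\GL_N$ with a representation of its subgroup $\GL_{\lceil N/2\rceil}\times\GL_{\lfloor N/2\rfloor}$. We deduce this from a stronger statement, valid for every simply laced group. We describe a ring of functions with a basis whose leading exponents, in all of Lusztig's charts at once, are exactly the solutions of the recurrence. This is a duality of Fock--Goncharov type for a recurrence that is not a cluster mutation. The proof uses Frobenius splitting and does not rely on canonical bases. Finally, we recognize the recurrence as a bracket rule for pairs of skew tableaux.
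\end{abstract}

\section{Introduction}
\subsection{Statement of results}

Fix positive integers $A=(a_1,\dots,a_n)$ with $n\ge2$ and sum $N$, and put $\Pi=\prod_s\{0,\dots,a_s\}\subset\ZZ^n$. The \emph{tropical cube recurrence} of \cite{HS} is the system
\begin{equation}\label{cube}
x_{I+e_j+e_\ell}+x_{I+e_k}=\max\big(x_I+x_{I+e_j+e_k+e_\ell},\ x_{I+e_j+e_k}+x_{I+e_\ell},\ x_{I+e_k+e_\ell}+x_{I+e_j}\big)
\end{equation}
for $j<k<\ell$. Henriques and Speyer proved that it propagates the inequalities
\begin{equation}\label{wall}
x_I+x_{I+e_i}\ \ge\ x_{I\pm e_s}+x_{I+e_i\mp e_s}\qquad(i\ne s).
\end{equation}
We call $x:\Pi\to\ZZ$ a \emph{cube hive} if $x_0=0$ and (\ref{cube}) and (\ref{wall}) hold whenever all the indices lie in $\Pi$. Walk from $0$ to $A$ by taking $a_1$ steps $e_1$, then $a_2$ steps $e_2$, and so on. Let $\partial_+x\in\ZZ^N$ be the list of successive increments of $x$. Define $\partial_-x$ in the same way, taking the directions in the order $e_n,\dots,e_1$.

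Let $K=\GL_{\lceil N/2\rceil}\times\GL_{\lfloor N/2\rfloor}\subset\GL_N$, where the two factors act on the odd and the even coordinates. The irreducible representations $L_\mu$ of $K$ are indexed by the $\mu\in\ZZ^N$ with $\mu_i\ge\mu_{i+2}$. We write $V_\nu$ for those of $\GL_N$.

\begin{thmA}
Let $b_1\ge\dots\ge b_n$ be integers, and let $\nu\in\ZZ^N$ consist of $a_1$ copies of $b_1$, then $a_2$ copies of $b_2$, and so on. The multiplicity of $L_\lambda$ in $L_\mu\otimes V_\nu$ is the number of cube hives with $\partial_+x=\lambda-\nu$, $\partial_-x=\mu$, and
\begin{equation}\label{corner}
0\le x_{I+e_{s+1}}-x_{I+e_s}\le b_s-b_{s+1}\qquad\text{for all $I$ and $s$.}
\end{equation}
\end{thmA}

When all entries are nonnegative, this multiplicity is the coefficient of $s_\nu$ in the product of skew Schur functions $s_{\lambda^{\rm odd}/\mu^{\rm odd}}\,s_{\lambda^{\rm even}/\mu^{\rm even}}$.

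Our main theorem explains why the recurrence appears. Let $G$ be a connected complex reductive group with simply laced Dynkin diagram and simply connected derived group. Fix opposite Borel subgroups $B=UT$ and $B^-=U^-T$. Let $\Lambda$ be the character lattice of $T$, and let $W$ be the Weyl group, with longest element $w_\circ$. Write $u_\alpha(t)$ for the root subgroups, and $u_i=u_{\alpha_i}$ for the simple ones.

Let $\Sigma$ be the set of roots of the form $\alpha_i+\alpha_j$, one for each edge of the diagram. They are linearly independent, and no difference of two of them is a root. So they are the simple roots of a connected reductive subgroup $K\supset T$. For $\GL_N$ this is the group above. We keep the notation $L_\mu$ and $V_\nu$, and put $U_K^-=K\cap U^-$.

A \emph{solution} is a map $\xi:W\to\Lambda$ with two properties. First, $\xi_{ws_i}-\xi_w=m(w,i)\,\alpha_i$ for some integers $m(w,i)$. Second, if $\beta=\alpha_i+\alpha_j\in\Sigma$ and $ws_i,ws_j>w$, then
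\begin{equation}\label{rec}
m(w,i)+m(w,j)=\max\big(c,\ d,\ -\langle\xi_w,\beta^\vee\rangle\big),\quad\text{where}\quad \xi_{ws_is_js_i}-\xi_w=c\,\alpha_i+d\,\alpha_j .
\end{equation}
For $\GL_N$, this is (\ref{cube}) on $\{0,1\}^N$; see Lemma~\ref{dict}.

For $w\in W$, define
\[
Z_w=BK\cap B^-wB^-,\qquad R_w=\CC[Z_w]^{U_K^-},\qquad R=R_{w_\circ},
\]
where $U_K^-$ acts on the right. Each reduced word $\bi=(i_1,\dots,i_r)$ for $w$ gives a \emph{chart}
\[
(\CC^\times)^r\times T\to Z_w,\qquad (t,h)\mapsto u_{i_1}(t_1)\cdots u_{i_r}(t_r)\,h^{-1},
\]
in which the elements of $R_w$ become Laurent polynomials. We record the \emph{exponent} of a monomial $t_1^{m_1}\cdots t_r^{m_r}h^\mu$ as the sequence $(\xi_0,\dots,\xi_r)$ with $\xi_r=\mu$ and $\xi_k-\xi_{k-1}=m_k\alpha_{i_k}$. Write $\xi'\le\xi$ if the two sequences have the same endpoints and each $\xi_k-\xi'_k$ is a nonnegative combination of simple roots. A Laurent polynomial is \emph{pointed} if one of its exponents, called the \emph{top} one, is $\ge$ all the others. A solution $\xi$ determines an exponent $\xi|_\bi$, whose $k$th entry is the value of $\xi$ at $s_{i_1}\cdots s_{i_k}$.

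For $F,F'\in R$, write $F\preceq F'$ if, in every chart, the Newton polytope of $F$ is contained in that of $F'$. Write $F\prec F'$ if in addition one of the containments is strict.

\begin{thmB}
The ring $R$ has a basis $\{\theta_\xi\}$, indexed by all solutions $\xi$, such that:
\begin{itemize}
\item[(a)] in every chart $\bi$, the function $\theta_\xi$ is pointed with top exponent $\xi|_\bi$;
\item[(b)] if $\theta_\xi$ occurs in the expansion of $F\in R$, then $\theta_\xi\preceq F$.
\end{itemize}
For each reduced word $\bi$ of $w_\circ$, every exponent equals $\xi|_\bi$ for exactly one solution $\xi$.
\end{thmB}

\begin{thmC}
The multiplicity of $L_\lambda$ in $L_\mu\otimes V_\nu$ is the number of solutions with $\xi_{\mathrm{id}}=\lambda-\nu$, $\xi_{w_\circ}=\mu$, and
\[
m(\mathrm{id},i)\le\langle\nu,\alpha_i^\vee\rangle,\qquad m(w_\circ s_i,i)\ge0\qquad\text{for all }i.
\]
In each chart, their exponents are the lattice points of a convex rational polyhedron.
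\end{thmC}

\subsection{Motivation}

The tropical octahedron recurrence propagates the hive inequalities. This fact underlies a proof of the Littlewood--Richardson rule \cite{KTW} and a description of the category of $\mathfrak{gl}_N$-crystals \cite{HK}. In \cite[Section 7]{HS}, Henriques and Speyer asked for a similar link between (\ref{cube}) and representation theory, and asked whether (\ref{cube}) is a known algorithm. Theorems 1--3 answer the first question, and Proposition~\ref{bracket} addresses the second.

If the last term of (\ref{rec}) is deleted, what remains is the transition map between string parametrizations of the canonical basis. Berenstein and Zelevinsky \cite{BZ} used these parametrizations to obtain polyhedral formulas for multiplicities, and Fujita and Naito \cite{FN} interpreted them as highest exponents in the charts above. Theorems 2 and 3 extend this picture to the three-term recurrence. The new term records the condition of being a highest weight vector for $K$. It drops out when $\mu$ is very dominant, in which case the multiplicity is just a weight multiplicity of $V_\nu$.

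Fock and Goncharov \cite{FG} conjectured that the tropical points of a cluster variety index a basis of functions on a dual variety, and this is now known in many cases \cite{GHKK}. The cube recurrence is not a cluster mutation. Keel and Yu \cite{KY} construct abstract mirror algebras beyond the cluster setting, but we know of no earlier concrete ring for the cube recurrence. Theorem 2 supplies one. The idea that the three-term braid move makes sense for other Dynkin diagrams is due to Lam and Pylyavskyy \cite{LP}, in the language of electrical networks.

The closest earlier work concerns the skeps of Speyer \cite{Sp} and the skew skeps of Le and Nguyen \cite{LN}. These are triangular arrays obtained from hives by the \emph{octahedron} recurrence. We show in Proposition~\ref{skep} that skew skeps are the restrictions of the cube hives of Theorem 1 to one particular rhombus tiling. With this observation and the rest of Section~\ref{GL}, the numerical statement of Theorem 1 for even $N$ can also be deduced from \cite{LN} and \cite{HS}. That route gives neither Theorem 2 nor the other types, and we do not use it.

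\section{The recurrence}\label{recsec}

We begin by matching the two forms of the recurrence. Identify $\{0,1\}^N$ with the subsets of $[N]=\{1,\dots,N\}$, and abbreviate $S\cup\{j,k\}$ to $Sjk$.

\begin{lemma}\label{dict}
For $G=\GL_N$, the formula $\xi_w=(x_{w[k]}-x_{w[k-1]})_{k=1}^N$ is a bijection between solutions $\xi$ and integer solutions of (\ref{cube}) on $\{0,1\}^N$ with $x_\emptyset=0$.
\end{lemma}

\begin{proof}
The condition $\xi_{ws_i}-\xi_w\in\ZZ\alpha_i$ says exactly that the sum of the first $k$ entries of $\xi_w$ depends only on the set $w[k]$. Call this sum $x_{w[k]}$. Suppose that $(w(i),w(i+1),w(i+2))=(j,k,\ell)$ is increasing, and let $S=w[i-1]$. The left side of (\ref{rec}) is $(x_{Sk}-x_{Sj})+(x_{Sj\ell}-x_{Sjk})$. The three terms on the right are
\[
x_{S\ell}-x_{Sj},\qquad x_{Sk\ell}-x_{Sjk},\qquad (x_S-x_{Sj})+(x_{Sjk\ell}-x_{Sjk}).
\]
Adding $x_{Sj}+x_{Sjk}$ throughout gives (\ref{cube}).
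\end{proof}

Recall that any two reduced words for the same element are connected by commutation moves and braid moves.

\begin{lemma}\label{unique}
Let $\bi$ be a reduced word for $w_\circ$. A solution $\xi$ is determined by $\xi|_\bi$, through continuous, positively homogeneous, piecewise linear formulas.
\end{lemma}

\begin{proof}
A commutation move exchanges two of the $m_k$. A braid move $(i,j,i)\to(j,i,j)$ replaces three of them by $m(w,j)$, $c$ and $d-m(w,j)$, where $m(w,j)$ is given by (\ref{rec}). Every $w$ is the product of a prefix of some reduced word for $w_\circ$.
\end{proof}

We now fix notation for a braid move. Let $\bi$ and $\bi'$ be reduced words for $w_\circ$ that differ only in positions $k+1,k+2,k+3$, where they read $(i,j,i)$ and $(j,i,j)$. Let $\beta=\alpha_i+\alpha_j$ and $\tau_a=h^{\alpha_{i_a}}t_a$. Both charts have the form
\[
u_{i_1}(t_1)\cdots u_{i_k}(t_k)\ y\,h^{-1}\ u_{i_{k+4}}(\tau_{k+4})\cdots u_{i_r}(\tau_r).
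\]
Here $y$ lies in the group generated by $u_i$ and $u_j$, which we identify with the unitriangular $3\times3$ matrices. Put $q=y_{13}/(y_{12}y_{23}-y_{13})$. Multiplying matrices gives
\begin{equation}\label{qs}
\begin{array}{llll}
q=t_{k+1}/t_{k+3},& y_{12}=t_{k+3}(1+q),& y_{23}=t_{k+2}&\text{in the chart }\bi,\\
q=t_{k+3}/t_{k+1},& y_{12}=t_{k+2},& y_{23}=t_{k+1}(1+q)&\text{in the chart }\bi'.
\end{array}
\end{equation}
For $\epsilon=(-m_r,\dots,-m_{k+4},m_1,\dots,m_k)$, let $\mathbf z_\epsilon=\prod_{a\le k}t_a^{m_a}\prod_{a\ge k+4}\tau_a^{m_a}$. A Laurent polynomial in either chart has a unique expression
\begin{equation}\label{expand}
F=\sum_{\epsilon,c,d,\eta}\mathbf z_\epsilon\ y_{12}^c\,y_{23}^d\,h^\eta\ \varphi_{\epsilon,c,d,\eta}(q),
\end{equation}
where the $\varphi$ are rational functions. For $F\in R$, the two charts give the same expression. If $F\neq0$, let $\epsilon(F)$ be the lexicographically largest $\epsilon$ that occurs, and let $\ini(F)$ be the coefficient of $\mathbf z_{\epsilon(F)}$. Finally, for $c,d,l\in\ZZ$ and $\eta\in\Lambda$, set
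\begin{equation}\label{psi}
\psi_{c,d,\eta,l}=y_{12}^c\,y_{23}^d\,h^\eta\,q^l\,(1+q)^{-\kappa},\qquad \kappa=\min\big(c,\ d,\ \langle\eta,\beta^\vee\rangle\big).
\end{equation}

Theorem 2 rests on three results, which we state here and prove in Sections~\ref{geom} and~\ref{frob}. We also use the fact that a function in $R$ is determined by its restriction to any one chart (Lemma~\ref{smooth}).

\begin{propP}
In any chart, every exponent is the top exponent of some element of $R$ that is pointed in that chart.
\end{propP}

\begin{propH}
Fix a braid move and a vector $\epsilon$. As $F$ ranges over the nonzero elements of $R$ with $\epsilon(F)=\epsilon$, the coefficient $\ini(F)$ ranges over all nonzero linear combinations of the functions (\ref{psi}).
\end{propH}

Call $F\in R$ \emph{primitive} if it is nonzero and is not a sum of elements $\prec F$.

\begin{propK}
If $F$ is primitive and $F=F_1+\dots+F_g$ in $R$, then $F\preceq F_s$ for some $s$.
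\end{propK}

\begin{proof}[Proof of Theorem 2]
In each chart, order the exponents lexicographically by $(\xi_0,m_1,\dots,m_r)$, using a basis of $\Lambda$. If $\xi'<\xi$, then $m'_a<m_a$ at the first index where they differ, and $m'_a>m_a$ at the last. In particular, the lexicographic order refines $\le$.

\textbf{Step 1:} \emph{A primitive $F$ is pointed in every chart.} Let $\xi$ be the lexicographically largest exponent of $F$. By Proposition~\ref{pointed}, there is a pointed $E\in R$ whose top term is this term of $F$. The Newton polytope of $F-E$ does not contain $\xi$. So Proposition~\ref{key}, applied to $F=E+(F-E)$, gives $F\preceq E$. Hence every exponent of $F$ is $\le\xi$.

\textbf{Step 2:} \emph{The top exponents of a primitive $F$ come from a solution.} Two charts related by a commutation move have the same monomials. The two exponents of a monomial differ in only one entry, and the remaining entries determine the monomial. So the two top monomials agree.

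Now consider a braid move. By the opening remark, the top term in either chart comes from $\mathbf z_{\epsilon(F)}\ini(F)$, and has the largest power of $t_{k+1}$ there. All exponents of $F$ have the same endpoints. Therefore $\epsilon(F)$ determines $\xi_k$ and $\xi_{k+3}$, and hence $\eta=\xi_{k+3}$ and $c\alpha_i+d\alpha_j=\xi_{k+3}-\xi_k$.

By Proposition~\ref{hexagon}, we can write $\ini(F)=\sum_l\gamma_l\psi_l$, where $\psi_l=\psi_{c,d,\eta,l}$. The same proposition gives $E_l\in R$ with $\epsilon(E_l)=\epsilon(F)$ and $\ini(E_l)=\psi_l$. The difference $F-\sum\gamma_lE_l$ involves only smaller values of $\epsilon$. So Proposition~\ref{key} gives $F\preceq E_l$ for some $l$. Passing to the face cut out by $\epsilon(F)$, we see that the Newton polytope of $\ini(F)$ lies in that of $\psi_l$. But $\ini(F)$ is $\psi_l$ times a Laurent polynomial in $q$. That Laurent polynomial must therefore be constant.

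By (\ref{qs}), the largest power of $t_{k+1}$ in $\psi_l$ is $c-\kappa+l$ in the chart $\bi$, and $d-l$ in the chart $\bi'$. Since $\langle\eta,\beta^\vee\rangle=\langle\xi_k,\beta^\vee\rangle+c+d$, the sum of these powers is
\[
c+d-\kappa=\max\big(c,\ d,\ -\langle\xi_k,\beta^\vee\rangle\big).
\]
This is (\ref{rec}).

Given $w\in W$, choose a word for $w_\circ$ that starts with a reduced word for $w$, and let $\xi_w$ be the corresponding entry of the top exponent. Any two such words are connected by moves inside the prefix and moves inside the suffix. These do not change that entry. So $\xi_w$ is well defined, and $\xi$ is a solution.

\textbf{Step 3:} \emph{Construction of the basis.} By induction on the number of lattice points in the Newton polytopes, every $F\in R$ is a sum of primitive elements $\preceq F$. Fix a chart $\bi$ and an exponent, and apply this to the pointed element $E$ of Proposition~\ref{pointed}. Some summand contains the top monomial of $E$. Being $\preceq E$, it has the same top exponent. By Step 2, that exponent extends to a solution $\xi$, which is unique by Lemma~\ref{unique}. We let $\theta_\xi$ be this summand. The $\theta_\xi$ satisfy (a). They are linearly independent because their top exponents are distinct.

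Now let $F$ be any primitive element, with solution $\xi$. Scale it so that its top term in the chart $\bi$ is that of $\theta_\xi$. Apply Proposition~\ref{key} to $F=\theta_\xi+(F-\theta_\xi)$ and to $\theta_\xi=F+(\theta_\xi-F)$. We get $F\preceq\theta_\xi\preceq F$, and hence $F-\theta_\xi\prec F$. The same induction now shows that every $F\in R$ is a linear combination of functions $\theta_\xi\preceq F$. This proves spanning and (b).
\end{proof}

\section{Geometry of the varieties $Z_w$}\label{geom}

We use the following known facts about Bruhat cells. The variety $B\cap B^-wB^-$ is irreducible, and each chart is an open embedding into it \cite[Theorems 1.1 and 1.2]{FZ}. The cell $BvB^-$ meets $B^-wB^-$ if and only if $v\le w$.

For a positive root $\alpha$, let $g_\alpha(z)$ be the image of $\left(\begin{smallmatrix}0&1\\-1&z\end{smallmatrix}\right)$ in the corresponding copy of $\mathrm{SL}_2$. Then $\dot s_\alpha=g_\alpha(0)$ represents $s_\alpha$, and
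\begin{equation}\label{sl2}
g_\alpha(z)=u_{-\alpha}(z)\,\dot s_\alpha=u_\alpha(1/z)\ \alpha^\vee(1/z)\ u_{-\alpha}(-1/z),
\end{equation}
where the last expression requires $z\ne0$.

The group $B\cap K$ is a Borel subgroup of $K$, so $BK$ is a smooth closed subvariety of $G$. It is the disjoint union of the strata $B\dot vU_K^-$, for $v$ in the Weyl group of $K$. The open stratum is $BU_K^-\cong B\times U_K^-$. The strata of codimension one are the $B\dot s_\beta U_K^-$ with $\beta\in\Sigma$.

\begin{lemma}\label{smooth}
Let $Y\subset G$ be smooth, irreducible, locally closed, and stable under left multiplication by $B^-$. Then $Y$ is transverse to $BK$ and to each of its strata. In particular, $Z_w$ is smooth and irreducible, and restriction to any chart is injective on $R_w$.
\end{lemma}

\begin{proof}
The variety $BK$ and its strata are stable under left multiplication by $B$, and the Lie algebras of $B$ and $B^-$ span that of $G$. This gives transversality. So $Z_w$ is smooth of pure dimension, and the non-open strata meet it in positive codimension. Therefore $(B\cap B^-wB^-)U_K^-$ is dense in $Z_w$.
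\end{proof}

Every root of $K$ has even height. So the additive character $\chi_i$ of $U$ with $\chi_i(u_j(t))=\delta_{ij}t$ vanishes on $U\cap K$. It therefore extends to a regular function on $BK=UK$, by $\chi_i(uk)=\chi_i(u)$. In a chart, $\chi_i$ is the sum of the $t_a$ with $i_a=i$.

The next two lemmas let us remove a letter from either end of a word.

\begin{lemma}\label{left}
Let $w=s_iw'>w'$. If $F\in R_w$, then $F(u_i(t)g)$, for $g\in Z_{w'}$, is a Laurent polynomial in $t$ with coefficients in $R_{w'}$. Conversely, given $m\in\ZZ$ and $F'\in R_{w'}$, for all large $M$ there is $F\in R_w$ with
\[
F(u_i(t)g)=t^mF'(g)\,\big(1+\chi_i(g)/t\big)^M .
\]
\end{lemma}

\begin{proof}
The map $(z,g)\mapsto g_{\alpha_i}(z)g$ is an isomorphism $\CC\times B^-w'B^-\to B^-wB^-$. In particular, $z$ is a regular function on $B^-wB^-$. By (\ref{sl2}), the map $(t,g)\mapsto u_i(t)g$ identifies $\CC^\times\times B^-w'B^-$ with the open set $z\ne0$, and $z=1/t$ there. Since $BK$ is stable under left multiplication by $U$, the same map identifies $\CC^\times\times Z_{w'}$ with $Z_w\cap\{z\ne0\}$. This proves the first claim.

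The function $t^mF'(g)$ is regular on this open set. Its product with $(z\chi_i)^M$ is therefore regular on $Z_w$ for large $M$. Finally, the value of $z\chi_i$ at $u_i(t)g$ is $1+\chi_i(g)/t$.
\end{proof}

\begin{lemma}\label{right}
Let $w=w's_j>w'$. Every nonzero $F\in R_w$ has an expansion
\[
F(g\,u_j(\tau))=\tau^mF'(g)+O(\tau^{m+1}),\qquad g\in B\cap B^-w'B^-,
\]
with $m\in\ZZ$ and $0\ne F'\in R_{w'}$. Every such pair $(m,F')$ occurs.
\end{lemma}

\begin{proof}
Let $P=B^-\cup B^-s_jB^-$ and $Y=B^-w'P=B^-w'B^-\cup B^-wB^-$. The map $(u,p)\mapsto u\dot w'p$ is an isomorphism $(U^-\cap \dot w'U\dot w'^{-1})\times P\to Y$. By Lemma~\ref{smooth}, $\bar Z=BK\cap Y$ is a smooth affine variety, and $Z_{w'}$ is a prime divisor in it with complement $Z_w$.

Choose a representation $\rho:P\to\GL_2$, trivial on the unipotent radical, in which $u_j(\tau)$ acts by $\left(\begin{smallmatrix}1&\tau\\0&1\end{smallmatrix}\right)$ and $B^-$ is the preimage of the lower triangular matrices. Regard the entries of $\rho(p)$ as functions on $Y$. The group $U_K^-$ lies in the unipotent radical of $P$, so these entries are $U_K^-$-invariant. By transversality, $\rho_{12}$ is a reduced equation for $Z_{w'}$ in $\bar Z$. On $Z_{w'}$ the function $\rho_{11}$ is a unit, and $\rho_{12}(gu_j(\tau))=\tau\rho_{11}(g)$.

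Write $F=\rho_{12}^mE$, where $E$ is regular on $\bar Z$ and does not vanish identically on $Z_{w'}$. The expansion then holds with $F'=\rho_{11}^mE|_{Z_{w'}}$.

For the converse, we must extend $\rho_{11}^{-m}F'$ to a $U_K^-$-invariant function on $\bar Z$. Write $P$ as its Levi factor times a product of root subgroups, with those of $U_K^-$ placed last. This gives a $U_K^-$-equivariant morphism $\pi:Y\to U_K^-$. If $E$ is any regular extension, then $g\mapsto E(g\,\pi(g)^{-1})$ is an invariant one.
\end{proof}

\begin{Proposition}\label{pointed}
In any chart, every exponent is the top exponent of some element of $R$ that is pointed in that chart.
\end{Proposition}

\begin{proof}
We prove this for every $R_w$, by induction on the length of $w$. For $w=\mathrm{id}$ we have $Z_w=TU_K^-$ and $R_w=\CC[T]$. For the inductive step, use Lemma~\ref{left} with $F'$ pointed. The factor $1+\chi_i(g)/t_1$ is $1$ plus a sum of monomials $t_a/t_1$ with $i_a=i_1$ and $a>1$. Each of these has exponent $<0$. So $F$ is pointed, and its top term is $t_1^m$ times that of $F'$.
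\end{proof}

We next make $R_w$ explicit when $w=w_J$ is the longest element of a parabolic subgroup $W_J$. Let $U_J$ be the group generated by the $u_j$ with $j\in J$. Then $B\cap B^-w_JB^-$ is open in $U_JT$. The ring $R_w$ is graded by the right action of $T$, so it is enough to consider functions of the form $F(uh^{-1})=f(u)h^\mu$. The \emph{degree} of a rational function of $s$ will mean the order of its pole at infinity.

\begin{lemma}\label{degree}
A function $f(u)h^\mu$ that is regular on $B\cap B^-w_JB^-$ comes from $R_{w_J}$ if and only if
\begin{equation}\label{deg}
\deg_sf(u\,u_\beta(s))\le\langle\mu,\beta^\vee\rangle
\end{equation}
for generic $u$ and every $\beta\in\Sigma$ with $s_\beta\in W_J$.
\end{lemma}

\begin{proof}
The variety $Z_{w_J}$ is open in the smooth variety $X=BK\cap B^-W_JB^-$. Extend $F$ to the open stratum of $Z_{w_J}$ by $U_K^-$-invariance. It extends to all of $Z_{w_J}$ if and only if it has no pole along a stratum of codimension one.

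The stratum $B\dot s_\beta U_K^-$ misses $X$ unless $s_\beta\in W_J$. In that case it meets $X$ in the prime divisor $D=U_JT\dot s_\beta U_K^-$, and $D$ meets $Z_{w_J}$ because $s_\beta\le w_J$. Consider the map
\[
U_J\times T\times\CC\times U_K^-\to X,\qquad (u,h,z,u')\mapsto uh^{-1}g_\beta(z)u'.
\]
It sends $\{z=0\}$ onto $D$, and $\{z\neq0\}$ onto the open stratum. So $F$ has a pole along $D$ exactly when its pullback has a pole along $z=0$. By (\ref{sl2}), the pullback is $f\big(u\,u_\beta(h^{-\beta}/z)\big)\,h^\mu z^{\langle\mu,\beta^\vee\rangle}$.
\end{proof}

Right multiplication by $u_\beta(s)$ fixes $y_{12}$ and $y_{23}$, and adds $\pm s$ to $y_{13}$. So $1+q=y_{12}y_{23}/(y_{12}y_{23}-y_{13})$ has degree $-1$ in $s$. For the function $y_{12}^cy_{23}^dh^\eta\varphi(q)$, condition (\ref{deg}) therefore reads
\begin{equation}\label{order}
\ord_{q=-1}\varphi\ \ge\ -\langle\eta,\beta^\vee\rangle .
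\end{equation}

\begin{Proposition}\label{hexagon}
Fix a braid move and a vector $\epsilon$. As $F$ ranges over the nonzero elements of $R$ with $\epsilon(F)=\epsilon$, the coefficient $\ini(F)$ ranges over all nonzero linear combinations of the functions (\ref{psi}).
\end{Proposition}

\begin{proof}
Remove the letters $i_r,\dots,i_{k+4}$ by Lemma~\ref{right}, taking the lowest coefficient each time. Then remove $i_1,\dots,i_k$ by Lemma~\ref{left}, taking the highest coefficient each time. These lemmas show that $\ini(F)$ ranges over the nonzero elements of $R_w$, where $w=s_is_js_i$.

Let $D=y_{13}$ and $D'=y_{12}y_{23}-y_{13}$. Then $U\cap B^-wB^-$ is the set where $DD'\ne0$. Since $y_{12}y_{23}=D+D'$, its coordinate ring is spanned by Laurent monomials in $D,D'$ times a nonnegative power of one of $y_{12}$, $y_{23}$. Equivalently, it is spanned by the functions $y_{12}^cy_{23}^dq^l(1+q)^{-\min(c,d)}$. By Lemma~\ref{degree}, we obtain $R_w$ by imposing (\ref{order}) for each $c$, $d$ and $\eta$. This replaces $\min(c,d)$ by $\kappa$.
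\end{proof}

\section{Newton polytopes and Frobenius splitting}\label{frob}

In this section we prove Proposition~\ref{key}, after a word about its antecedents. Bases with a property like Theorem 2(b) are called valuatively independent. Cheung, Magee, Mandel and Muller \cite{CMMM} proved this property for cluster theta functions. Blum and Liu \cite{BL} proved that such bases exist on log Calabi--Yau varieties in great generality. We give a direct argument in characteristic $p$ instead. The use of Frobenius splitting to obtain compatible filtrations goes back to Mathieu \cite{Ma}. Pointed functions are standard in the theory of cluster algebras; see \cite{Qin}. The following lemma is a weak form of a theorem of Fomin and Lusztig \cite{FL}.

\begin{lemma}\label{poly}
Let $F$ be a rational function on $B$ that is a Laurent polynomial in every chart for $w_\circ$. Then $F$ is regular on $B\cap B^-w_\circ B^-$. If no chart shows a negative power of its last variable $t_r$, then $F$ is regular on $B$.
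\end{lemma}

\begin{proof}
We prove the second statement first. We may assume that $F=f(u)h^\mu$. Write $f=f_1/f_2$ in lowest terms in $\CC[U]$. In a chart ending in $j$, right multiplication by $u_j(s)$ adds $s$ to $t_r$. So $f(u\,u_j(s))$ is a polynomial in $s$ over $\CC(U)$. The polynomials $f_1(u\,u_j(s))$ and $f_2(u\,u_j(s))$ are coprime, so by Gauss's lemma the second does not depend on $s$. The $u_j$ generate $U$, and hence $f_2$ is constant.

For the first statement, let $\Delta$ be a regular function on $G$ that vanishes exactly off $B^-w_\circ B^-$. (Take the matrix coefficient from the lowest to the highest weight in a representation with regular highest weight.) In each chart, $\Delta$ is divisible by $t_r$. So the second statement applies to $\Delta^MF$ for large $M$.
\end{proof}

For any field $\Bbbk$, let $R(\Bbbk)$ be the set of families $(F_\bi)$ of Laurent polynomials over $\Bbbk$, one for each reduced word of $w_\circ$, subject to three conditions.

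\textbf{Condition 1:} For a commutation move, $F_\bi$ and $F_{\bi'}$ differ by exchanging the two variables involved.

\textbf{Condition 2:} For a braid move, $F_\bi$ and $F_{\bi'}$ have the same expression (\ref{expand}).

\textbf{Condition 3:} For a braid move in the last three positions, every $\varphi_{\epsilon,c,d,\eta}$ satisfies (\ref{order}).

These conditions are preserved by sums and products, so $R(\Bbbk)$ is a ring. Over $\CC$, the first two say that the $F_\bi$ define a single rational function on $B$. The third is equivalent to (\ref{deg}) for all $\beta\in\Sigma$, because leading terms in $s$ with different $(\epsilon,c,d,\eta)$ cannot cancel. By Lemmas~\ref{poly} and~\ref{degree}, we have $R(\CC)=R$.

For a family $\cN=(N_\bi)$ of lattice polytopes, possibly empty, let $R(\Bbbk)[\cN]$ be the subspace where each $F_\bi$ has its exponents in $N_\bi$. Once powers of $1+q$ are cleared, the three conditions become finitely many linear equations with integer coefficients that do not depend on $\Bbbk$. Consequently $R[\cN]$ is defined over $\QQ$. Moreover, for all large primes $p$, the space $R(\FF_p)[\cN]$ consists of reductions of integral elements of $R[\cN]$.

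On Laurent polynomials over $\FF_p$, let $\sigma$ be the linear map that sends the $p$th power of a monomial to that monomial, and kills all other monomials. It satisfies $\sigma(E^pF)=E\,\sigma(F)$.

\begin{lemma}\label{split}
Applying $\sigma$ in every chart preserves $R(\FF_p)$.
\end{lemma}

\begin{proof}
Condition 1 is clearly preserved. Extend $\sigma$ to $\FF_p(q)$ by $\sigma(\varphi_1/\varphi_2^p)=\sigma(\varphi_1)/\varphi_2$. By (\ref{qs}), in either chart $\sigma$ kills a term of (\ref{expand}) unless $\epsilon$, $c$, $d$ and $\eta$ are all divisible by $p$. If they are, it sends that term to
\[
\mathbf z_{\epsilon/p}\ y_{12}^{c/p}\,y_{23}^{d/p}\,h^{\eta/p}\,\sigma(\varphi).
\]
This formula is the same in both charts, so Condition 2 is preserved. If $(1+q)^{pa}\varphi$ is regular at $q=-1$, then so is its image $(1+q)^a\sigma(\varphi)$. Hence Condition 3 is preserved.
\end{proof}

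\begin{Proposition}\label{key}
If $F$ is primitive and $F=F_1+\dots+F_g$ in $R$, then $F\preceq F_s$ for some $s$.
\end{Proposition}

\begin{proof}
Let $\cN$ and $\cN_s$ be the families of Newton polytopes of $F$ and of the nonzero $F_s$. Suppose that no $\cN_s$ contains $\cN$. We claim that
\begin{equation}\label{incl}
R[\cN]\cap\sum_sR[\cN_s]\ \subset\ \sum_{\cN'\subsetneq\cN}R[\cN'].
\end{equation}
This contradicts the primitivity of $F$.

Both sides of (\ref{incl}) are defined over $\QQ$. If the claim fails, there is an element $E=\sum E_s$ of the left side, with each $E_s\in R[\cN_s]$ integral, and an integral linear form $\phi$ in the coefficients that vanishes on the right side but not on $E$. Reduce modulo a large prime $p$. Then
\[
E=\sigma(E^p)=\sum_s\sigma(E^{p-1}E_s).
\]
By Lemma~\ref{split}, each summand lies in $R(\FF_p)$. Its exponents in the chart $\bi$ are lattice points of
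\[
\big(1-\tfrac1p\big)N_\bi+\tfrac1pN_{s,\bi}.
\]
For large $p$, all lattice points of this polytope lie in $N_\bi$. For each $s$, there is also a chart with $N_\bi\not\subset N_{s,\bi}$. In that chart some linear function has a larger maximum on $N_\bi$ than on $N_{s,\bi}$, so the displayed polytope misses a vertex of $N_\bi$.

Thus each summand lies in $R(\FF_p)[\cN']$ for one of the finitely many $\cN'\subsetneq\cN$. For large $p$, the form $\phi$ vanishes on all of these spaces. So every large prime divides $\phi(E)$, which is absurd.
\end{proof}

The proof of Theorem 2 is now complete.

\section{Multiplicities}

We use two classical facts. The first is the formula of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}, applied to $K$. It says that the multiplicity of $L_\lambda$ in $L_\mu\otimes V_\nu$ is the dimension of
\[
H=\big\{v\in V_\nu\text{ of weight }\lambda-\mu\ \big|\ e_\beta^{\langle\mu,\beta^\vee\rangle+1}v=0\text{ for all }\beta\in\Sigma\big\},
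\]
where $e_\beta$ is the root vector. For the second, let $f_v(u)$ be the coefficient of the highest weight vector in $uv$. Then $v\mapsto f_v$ identifies $V_\nu$ with the space of $f\in\CC[U]$ such that $\deg_tf(u_i(t)u)\le\langle\nu,\alpha_i^\vee\rangle$ for all $i$. This is dual to the usual presentation of $V_\nu^*$ by its lowest weight vector.

\begin{proof}[Proof of Theorem 3]
Attach to $v$ the function $F=f_v(u)h^\mu$ on $B$. The vector $v$ has weight $\lambda-\mu$ exactly when all exponents of $F$ have endpoints $\lambda-\nu$ and $\mu$. The condition involving $e_\beta$ is (\ref{deg}). By Lemmas~\ref{degree} and~\ref{poly}, we may therefore identify $H$ with the space of $F\in R$ all of whose exponents, in every chart, have these endpoints and satisfy
\[
m_1\le\langle\nu,\alpha_{i_1}^\vee\rangle,\qquad m_r\ge0 .
\]
These are conditions on Newton polytopes. By Theorem 2(b), $H$ is spanned by the $\theta_\xi$ that it contains. The top exponent of a pointed function has the largest $m_1$ and the smallest $m_r$. So $\theta_\xi\in H$ if and only if $\xi$ satisfies the conditions of the theorem.

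It remains to prove convexity. Fix $\bi$, and suppose that $\xi''|_\bi=\xi|_\bi+\xi'|_\bi$. Comparing lexicographically largest terms shows that $\theta_{\xi''}$ occurs in $\theta_\xi\theta_{\xi'}$. Hence $\theta_{\xi''}\preceq\theta_\xi\theta_{\xi'}$. It follows that $m(\mathrm{id},i)$ and $-m(w_\circ s_i,i)$ are subadditive functions of $\xi|_\bi$. By Lemma~\ref{unique}, they are also homogeneous and piecewise linear. So each is the maximum of finitely many rational linear functions.
\end{proof}

For example, take $G=\GL_3$, $\nu=(1,0,-1)$ and $\lambda=\mu$. Then $c=d=1$. The inequalities say that $m(\mathrm{id},1)$ and $m(\mathrm{id},2)$ lie in $\{0,1\}$, and (\ref{rec}) says that their sum is $\max(1,\,2-\mu_1+\mu_3)$. There are two solutions if $\mu_1>\mu_3$, and one if $\mu_1=\mu_3$. This agrees with the Clebsch--Gordan rule.

\section{The general linear group}\label{GL}

Throughout this section, $G=\GL_N$. The proof of Theorem 1 also explains the inequalities (\ref{wall}): they are the recurrence itself, with two of its three directions equal.

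\begin{proof}[Proof of Theorem 1]
By Lemma~\ref{dict}, Theorem 3 counts certain solutions $x$ of (\ref{cube}) on the subsets of $[N]$. For $S$ disjoint from $\{i,i+1\}$, put $\delta_i(S)=x_{S\cup\{i+1\}}-x_{S\cup\{i\}}$. The inequalities of Theorem 3 become
\begin{equation}\label{ends}
\delta_i(\{1,\dots,i-1\})\le\nu_i-\nu_{i+1},\qquad \delta_i(\{i+2,\dots,N\})\ge0 .
\end{equation}
Equation (\ref{cube}) for the indices $(j,i,i+1)$ gives $\delta_i(Sj)\ge\delta_i(S)$ when $j<i$. For the indices $(i,i+1,\ell)$ it gives $\delta_i(S\ell)\le\delta_i(S)$ when $\ell>i+1$. So (\ref{ends}) is equivalent to
\[
0\le\delta_i(S)\le\nu_i-\nu_{i+1}\qquad\text{for all }S.
\]

Cut $[N]$ into consecutive blocks of sizes $a_1,\dots,a_n$. When $i$ and $i+1$ are in the same block, these inequalities say that $\delta_i=0$. Together, such equations say that $x_S$ depends only on the number of elements of $S$ in each block. In other words, $x$ is a function on $\Pi$. The remaining values of $i$ give (\ref{corner}), and we have $\xi_{\mathrm{id}}=\partial_+x$ and $\xi_{w_\circ}=\partial_-x$.

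We must still translate (\ref{cube}) for such a function. There are three cases.

\textbf{Case 1:} $j$, $k$, $\ell$ lie in different blocks. We obtain (\ref{cube}) on $\Pi$.

\textbf{Case 2:} Exactly two of them lie in one block. Then the left side of (\ref{cube}) equals one of the terms on the right. The equation says that it is at least as large as the other two terms. These are the two inequalities (\ref{wall}), and every instance of (\ref{wall}) arises in this way.

\textbf{Case 3:} All three lie in block $s$. The equation says that $x_{I+e_s}+x_{I+2e_s}\ge x_I+x_{I+3e_s}$. Choose $f=\pm e_i$ with $i\ne s$ and $I+f\in\Pi$. The inequality is then the sum of an instance of (\ref{wall}) on the edge $\{I+e_s,I+e_s+f\}$ and one on the edge $\{I+2e_s,I+2e_s+f\}$. So it adds no condition.
\end{proof}

We can now make the comparison with \cite{LN}. For $A=(1,\dots,1)$, the vertices of the tiling $T_{\min}$ of \cite{HS} are the intervals in $[N]$.

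\begin{Proposition}\label{skep}
Let $x$ solve (\ref{cube}) on $\{0,1\}^N$. Then (\ref{corner}) holds if and only if the array
\[
X(a,b)=x_{\{a+1,\dots,b\}}+\nu_1+\dots+\nu_b,\qquad 0\le a\le b\le N,
\]
satisfies all the inequalities (\ref{wall}) that fit in this triangle.
\end{Proposition}

\begin{proof}
Write $i'=i+1$. For $j<i$ and $S=\{j+1,\dots,i-1\}$, equation (\ref{cube}) reads
\[
\delta_i(Sj)=\max\big(\delta_i(S),\ x_S+x_{Sjii'}-x_{Si}-x_{Sji},\ x_{Sj}+x_{Sii'}-x_{Si}-x_{Sji}\big).
\]
So the first inequality in (\ref{ends}) says that $\delta_i(\emptyset)$ and the last two terms, for all $j$, are at most $\nu_i-\nu_{i+1}$. These are the inequalities (\ref{wall}) for $X$ on the edges of the line $b=i$. In the same way, using $S=\{i+2,\dots,\ell-1\}$, the second inequality in (\ref{ends}) gives those on the line $a=i$.
\end{proof}

For even $N$, these arrays are the skew skeps of \cite{LN}, up to an additive constant and the replacement of $\lambda,\mu,\nu$ by their duals.

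Finally, we describe the recurrence as an algorithm. Any row of cubes in $\Pi$ is a copy of the box for $A=(a,1,1)$, so we treat that case. Let $x$ be a cube hive. Let $\pi_i$, $\gamma_i$, $\rho_i$ and $\gamma'_i$ be the $i$th increments of $x$ along the lines $(*,0,0)$, $(*,1,0)$, $(*,1,1)$ and $(*,0,1)$. Flipping along the row replaces $\gamma$ by $\gamma'$. By (\ref{wall}), the numbers
\[
o_i=\gamma_i-\max(\pi_{i+1},\rho_{i+1}),\qquad c_{i+1}=\min(\pi_i,\rho_i)-\gamma_{i+1}\qquad(1\le i<a)
\]
are nonnegative. Put $d_i=x_{i01}-x_{i10}$ and
\[
v_i=\max(x_{i-1,0,0}+x_{i11},\ x_{i00}+x_{i-1,1,1})-x_{i-1,1,0}-x_{i10}.
\]

\begin{Proposition}\label{bracket}
Write $d_1-v_1$ opening brackets. Follow them by $o_1$ opening brackets, $c_2$ closing ones, $o_2$ opening ones, and so on, ending with $c_a$ closing ones. For $i\ge2$, the difference $\gamma'_i-\gamma_i$ is the number of unmatched brackets among the $c_i$ closing ones.
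\end{Proposition}

\begin{proof}
The recurrence says that $d_i=\max(d_{i-1},v_i)$. Direct substitution gives $v_{i+1}-v_i=c_{i+1}-o_i$. So the numbers $g_i=d_i-v_i\ge0$ satisfy $g_{i+1}=\max(g_i+o_i-c_{i+1},0)$. By induction, $g_i$ is the number of brackets left open just before the $o_i$ opening ones are written. Finally, $\gamma'_{i+1}-\gamma_{i+1}=d_{i+1}-d_i=\max(0,\,c_{i+1}-o_i-g_i)$.
\end{proof}

To interpret this, fill row $i$ of a diagram with $1$'s in the columns $(\pi_{i+1},\gamma_i]$ and $2$'s in the columns $(\gamma_i,\rho_{i-1}]$. By (\ref{wall}), the odd rows form one semistandard skew tableau and the even rows form another. Away from the first two and last two rows, $o_i$ counts the $1$'s in row $i$ with no $2$ below them, and $c_i$ counts the $2$'s with no $1$ above them. The recurrence changes the unmatched $2$'s into $1$'s. This is the bracket rule behind the crystal operators on the shuffle tableaux of Nguyen and Pylyavskyy \cite{NP}.

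\section{Speculations and Remarks}

Our proof determines the Newton polytopes of $\theta_\xi$, but it determines $\theta_\xi$ itself only up to a scalar and the addition of elements $\prec\theta_\xi$. We expect that $R$ is a mirror algebra in the sense of \cite{KY}, and that the $\theta_\xi$ can be chosen to have nonnegative structure constants. We have proved neither statement.

Why should $K$ appear? The even and odd coordinates of \cite{HS} are Pfaffians on $\bigwedge^2\CC^N\oplus\CC^N$. This is a model space for $\GL_N$, and the roots $\alpha_i+\alpha_j$ are the spherical roots of Luna's model variety \cite{Lu}. We suspect that Theorem 3 is a combinatorial form of the relative Langlands duality of \cite{BZSV}. Do other spherical varieties give other recurrences?

The recurrence on $\{0,1\}^N$ has a symmetry of order $2N$, which comes from rotating the zonogon. It permutes the set that indexes our basis, but it is not visible in the definition of $R$. Does it come from an automorphism of $R$?

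Finally, (\ref{rec}) makes sense for any simple graph. For a cycle of odd length, $\Sigma$ is the set of simple roots of an affine subalgebra whose null root is twice the original one. It would be interesting to know whether the cube recurrence on a cylinder computes branching to this subalgebra.

\end{document}
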